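# The deformation parameter of a dressed rotor and the baths that realize a quantum-group spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a linear rotor in a gapped bosonic bath has the spectrum of the quantum group SO$_q$(3). For a heavy rotor with arbitrarily strong renormalization of its inertia, we prove closed formulas for the leading behavior of all Dunham constants. They give the deformation parameter and show that the proposed all-coupling formula $B^*=B\cos3\tau$ fails beyond first order in the added inertia. We also bound the nonlinear rotational band from both sides at every coupling. The quantum-group spectrum turns out to be equivalent to a moment problem with a unique, explicit solution. A generic bath reproduces it only through the centrifugal term. For every $n$, however, there are baths whose first $n$ excited rotational levels equal the $q$-Casimir eigenvalues exactly.

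---

A symmetry often shows itself first as a pattern of energy levels. For a rigid rotor the pattern is $j(j+1)$, the Casimir eigenvalue of SO(3). Many molecular and nuclear bands are fitted better by the Casimir eigenvalue of SO$_q$(3) [1],

$$E_j-E_0=A\,[j]_q[j+1]_q=A\,\frac{\sin\theta j\,\sin\theta(j+1)}{\sin^2\theta},\qquad q=e^{i\theta}.\tag{1}$$

The parameter $q$ is usually taken from the data. It is natural to ask whether a microscopic Hamiltonian can produce it.

Yakaboylu, Shkolnikov and Lemeshko [2] proposed such an origin for the angulon, a rotor dressed by bosons [3,4]. Assuming Eq. (1), they fixed the deformation $\tau_0$ by second-order perturbation theory and argued that $B\cos3\tau_0$ is the renormalized rotational constant at any coupling. The angulon has also been studied by diagrammatic Monte Carlo [5] and with co-rotating coherent states [6]. Its large centrifugal distortion has been estimated from single excitations [7], following an earlier ring model [8]. These treatments are numerical or approximate. The closest rigorous result known to us concerns translational polarons, for which Myśliwy and Seiringer proved the semiclassical parabolic dispersion in a window of momenta at strong coupling [9].

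In this Letter we derive the spectrum without assuming a hidden symmetry. Result I gives every Dunham constant of a heavy rotor, and hence the deformation parameter. Result II controls the nonlinear band at arbitrary coupling. Result III identifies the baths for which Eq. (1) holds.

We consider the Hamiltonian of Ref. [2],

$$H=B\mathbf J^2+H_b+\phi(v_{\mathbf n}),\qquad H_b=\sum_{k\lambda\mu}\omega(k)\,b^\dagger_{k\lambda\mu}b_{k\lambda\mu}.\tag{2}$$

Here $\mathbf n$ is the rotor axis, $\phi(f)=b^\dagger(f)+b(f)$, and $v_{\mathbf n}(k\lambda\mu)=U_\lambda(k)Y^*_{\lambda\mu}(\mathbf n)$. The label $k$ may be discrete or continuous. For $\mathbf n=\mathbf e_z$ the form factor is $v=V_\lambda(k)\delta_{\mu0}$, with $V_\lambda=U_\lambda\sqrt{(2\lambda+1)/4\pi}$. We write $\boldsymbol\sigma$ for the angular momentum of one boson, $\boldsymbol\Lambda$ for that of the bath, and $N$ for the boson number.

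The $\lambda=0$ channel and the modes with $V_\lambda(k)=0$ decouple exactly, and we remove them. For the remaining modes we assume

$$1\le\lambda\le\bar\lambda,\qquad 0<\Delta\le\omega(k)\le M\Delta,\qquad 0<\|v\|<\infty .$$

The level $E_j$ is the bottom of the spectrum at total angular momentum $j$.

All our formulas follow from one function, whose bath part is of second order in the coupling. For $0\le\nu<\nu_c=\inf\omega(k)/\lambda$, let

$$\Phi(\nu)=\frac{\nu^2}{4B}+\Big\langle v,\Big[\frac1{\omega-\nu\sigma_x}-\frac1\omega\Big]v\Big\rangle=\frac{\nu^2}{4B}+\sum_{k\lambda\mu}\frac{V_\lambda^2\,w_{\lambda\mu}\,\mu^2\nu^2}{\omega(\omega^2-\mu^2\nu^2)},\tag{3}$$

where $w_{\lambda\mu}=d^\lambda_{\mu0}(\pi/2)^2$, so that $\sum_\mu w_{\lambda\mu}e^{\mu t}=P_\lambda(\cosh t)$. Its Legendre transform is

$$\mathcal E(L)=\sup_{0\le\nu<\nu_c}[\nu L-\Phi(\nu)]=\sum_{m\ge1}c_mL^{2m},\tag{4}$$

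with the series valid for small $L$. This is the cranking construction of nuclear physics [10], with $\nu$ the angular velocity. The Doppler-shifted frequencies $\omega-\mu\nu$ also occur for driven rotors [11].

Put $l=\lambda(\lambda+1)$. Expanding $P_\lambda(\cosh t)$ gives $\sum_\mu w_{\lambda\mu}\mu^2=l/2$ and $\sum_\mu w_{\lambda\mu}\mu^4=l(3l-2)/8$. We define

$$\kappa=2B\sum_{k\lambda}\frac{V_\lambda^2\,l}{\omega^3},\qquad B^*=\frac B{1+\kappa},\qquad \tau^2=6B^{*3}\sum_{k\lambda}\frac{V_\lambda^2\,l(3l-2)}{\omega^5}.\tag{5}$$

The expression for $B^*$ is the rotational form of the semiclassical Landau–Pekar mass [9,12].

We also need the *inertia distribution* $\rho$. This probability measure has weight $B^*/B$ at $r=0$, and weight $4B^*V_\lambda^2w_{\lambda\mu}\mu^2/\omega^3$ at $r=|\mu|B^*/\tau\omega$. Denoting its averages by $\langle\cdot\rangle$, we have

$$\Phi(\nu)=\frac{\nu^2}{4B^*}\Big\langle\frac1{1-r^2(\tau\nu/B^*)^2}\Big\rangle,\qquad\langle r^2\rangle=\frac1{12}.\tag{6}$$

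Inverting $L=\Phi'(\nu)$ order by order gives

$$c_1=B^*,\qquad c_2=-\tfrac13B^*\tau^2,\qquad c_3=B^*\tau^4\big(\tfrac49-16\langle r^4\rangle\big).\tag{7}$$

For every $m\ge2$, the ratio $c_m/B^*\tau^{2m-2}$ equals $-4^{m-1}\langle r^{2m-2}\rangle$ plus a polynomial in the lower moments.

Let $Y_m$ be the $m$th divided difference of the exact levels $E_0,\dots,E_m$ with respect to $x=j(j+1)$. For example, $Y_1=(E_1-E_0)/2$ and $Y_2=(E_2-3E_1+2E_0)/24$. These are the Dunham constants as read off from the lowest lines: rotational, centrifugal, sextic, and so on.

**Result I.** *Fix $m\ge1$ and any $\kappa_0$. If $\kappa\le\kappa_0$ and $B/\Delta$ is sufficiently small, then*

$$|Y_m-c_m|\le C\,B\,(B/\Delta)^{2m-1}.\tag{8}$$

*The constant $C$ and the smallness threshold depend only on $m,\kappa_0,\bar\lambda,M$.*

The natural size of $c_m$ is $B(B/\Delta)^{2m-2}$, so the error is smaller by a factor $B/\Delta$. Since $\kappa_0$ is arbitrary, $B^*/B$ can take any value in $(0,1)$.

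For Eq. (1) one has $Y_1=A\cos\theta$ and $Y_2/Y_1=-\frac13\sin^2\theta$. Thus **the deformation parameter is $\tau$ of Eq. (5)**, up to a relative error $O(B/\Delta)$ at fixed $\kappa>0$.

The renormalized constant of Ref. [2] is $(E_2-2E_1+E_0)/2=Y_1+12Y_2$. As $B/\Delta\to0$ at fixed $\kappa$, its ratio to $B$ tends to $1/(1+\kappa)$. In the same limit the perturbative parameter of Ref. [2] obeys $9\tau_0^2/2\to\kappa$, so that $\cos3\tau_0\to\cos\sqrt{2\kappa}$. The two expressions agree to first order in $\kappa$, which is the order checked analytically there. They differ at order $\kappa^2$, and the cosine changes sign at $\kappa=\pi^2/8$.

To prove these statements, we set $\Delta=1$ and pass to the rotor frame [4]. There the sector $j$ is governed by $B(\mathbf S+\boldsymbol\Lambda)^2+H_b+\phi(v)$, where $\mathbf S$ is a spin $j$ subject to $S_z+\Lambda_z=0$.

The constraint eliminates the spin. Put $K=\Lambda_z$, and let $\mathcal F_j$ be the part of Fock space with $|K|\le j$. We identify $\psi\in\mathcal F_j$ with $\sum_K(-1)^K|j,-K\rangle\otimes\psi_K$. On these states $(\mathbf S+\boldsymbol\Lambda)^2=(S_++\Lambda_+)^\dagger(S_++\Lambda_+)$. With $L=j+\frac12$, the Hamiltonian on $\mathcal F_j$ is therefore

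$$H_j=B(\Lambda_+-F)^\dagger(\Lambda_+-F)+H_b+\phi(v),\qquad F=\sqrt{\big[L^2-(K-\tfrac12)^2\big]_+}.\tag{9}$$

The operator $H_b+\phi(v)$ commutes with $K$ and is bounded below by $-\varepsilon_0=-\langle v,\omega^{-1}v\rangle$.

A uniformly rotating cloud has the amplitude $\beta=-(\omega-\nu\sigma_x)^{-1}v$. If $\Phi'(\nu)=L$, Eq. (3) gives

$$\langle\beta,\sigma_x\beta\rangle=L-\frac\nu{2B},\qquad \frac{\nu^2}{4B}+\langle\beta,\omega\beta\rangle+2\,\mathrm{Re}\langle v,\beta\rangle+\varepsilon_0=\mathcal E(L).\tag{10}$$

The unitary $(-1)^\lambda e^{i\pi\sigma_x}$ fixes $\beta$ and $\sigma_x$, and reverses $\sigma_y$ and $\sigma_z$. Hence $\langle\beta,\sigma_y\beta\rangle=\langle\beta,\sigma_z\beta\rangle=0$ and $\sigma_x\beta\perp\sigma_y\beta$.

The first step toward Result I is to remove the square root in Eq. (9), by a similarity transformation in the spirit of Dyson's spin representation [13]. The operator $G=[(j-K)!\,(j+K)!]^{-1/2}$ is bounded and invertible on $\mathcal F_j$, and

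$$\begin{aligned}\tilde H=GH_jG^{-1}&=B\big[x+\boldsymbol\Lambda^2-2K^2-\Lambda_+(j-K)-\Lambda_-(j+K)\big]+H_b+\phi(v)\\&=B\big[(L-\Lambda_x)^2+(\Lambda_y+i\Lambda_z)^2-\tfrac14\big]+H_b+\phi(v).\end{aligned}\tag{11}$$

The second line uses $i[\Lambda_z,\Lambda_y]=\Lambda_x$. It defines an operator on the whole Fock space, in which the angular momentum is just a number. The first line shows that $\mathcal F_j$ is invariant.

Write $B=h=\epsilon^2$, $v=u/\epsilon$ and $y=hL$. The bound on $\kappa$ implies $\|u\|\le C$. We displace the bosons by $\gamma/\epsilon$, where $\gamma=-u/\omega$. This displacement commutes with $K$, and it turns $h(\tilde H+\varepsilon_0+h/4)$ into

$$\mathcal H=hH_b+(y-X_x)^2+(X_y+iX_z)^2,\qquad X_a=\epsilon\Pi_a+h\Lambda_a,\tag{12}$$

where $\Pi_a=\phi(\sigma_a\gamma)$ and $\Pi_z=0$. At fixed $j$, the operator $\mathcal H/h$ is a polynomial in $\epsilon$ with constant term $H^{(0)}=H_b+\Pi_x^2+\Pi_y^2$.

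In the basis of real spherical harmonics both vectors $\sigma_{x,y}\gamma$ are imaginary. Thus $H^{(0)}$ describes oscillators with the squared frequency operator

$$\Omega^2=\omega^2+4\sum_{a=x,y}|\omega^{1/2}\sigma_a\gamma\rangle\langle\omega^{1/2}\sigma_a\gamma|\ \ge1 .$$

The anomalous block of the diagonalizing Bogoliubov transformation is $\frac12\Omega^{-1/2}(\Omega-\omega)\omega^{-1/2}$. It is Hilbert–Schmidt, because $\|\Omega-\omega\|_2\le\frac12\|\Omega^2-\omega^2\|_2$. By Shale's criterion [14] the transformation is unitarily implemented, and $H^{(0)}=e^{(0)}+a^\dagger\Omega a$ in new boson operators. Its ground state is unique, has $K=0$, and lies below a gap of at least 1.

The second step is to count powers in perturbation theory, using the exponential ansatz of coupled-cluster theory [15]. Represent $\epsilon a^\dagger$ by a variable $\xi$, and $\epsilon a$ by $p=h\partial_\xi$. Then $hH_b$ and the $X_a$ are polynomials of degree at most two in $(\xi,p)$, with coefficients polynomial in $h$. Their $\xi p$ kernels are bounded, and their $\xi\xi$ and $pp$ kernels are Hilbert–Schmidt. Consequently, all operations below preserve polynomials in $\xi$ with square-integrable kernels.

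For a formal eigenvector $e^{W/h}$ with $W|_{\xi=0}=0$, the eigenvalue equation reads

$$\mathcal H(\xi,\ \partial W+h\partial;\ y,h)\,1=e(y,h).\tag{13}$$

Give $\xi$ and $p$ weight one, and $y$ and $h$ weight two. The weight-two part of $\mathcal H$ is $\xi\cdot\Omega p+he^{(0)}$, and all other terms have weight three or four. For $W=\sum_{n\ge3}W_n$, the weight-$n$ part of Eq. (13) is therefore

$$\xi\cdot\Omega\,\partial W_n+R_n=e_n ,$$

where $R_n$ is a polynomial in $\xi,y,h$ determined by $W_3,\dots,W_{n-1}$. Since $\Omega\ge1$, the operator $\xi\cdot\Omega\partial$ has a bounded inverse on polynomials without constant term. This determines $e_n=R_n|_{\xi=0}$ and $W_n$ recursively.

No negative power of $h$ ever arises, so $e(y,h)$ is a formal power series in $y$ and $h$. At fixed $j$, the term $W_n/h$ is of order $\epsilon^{n-2}$. Hence $e^{W/h}$ and $e/h$ are the Rayleigh–Schrödinger series in $\epsilon$.

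The third step identifies the terms of $e$ with $h=0$. At $h=0$, Eq. (13) becomes the Hamilton–Jacobi equation $\mathcal H(\xi,\partial W;y,0)=e(y,0)$. Let $\xi_*(y)=O(y)$ be the formal solution of $\partial_p\mathcal H(\xi,\partial W)=0$, which exists because $\Omega$ is invertible. Differentiating the Hamilton–Jacobi equation shows that $\partial_\xi\mathcal H$ also vanishes at $\xi_*$. Thus $e(y,0)$ is the value of the classical symbol at its formal critical point through the origin. That point is unique, since the Hessian is nondegenerate.

In the original amplitudes, the symbol is obtained from Eq. (11) by replacing operators with numbers. The cloud $\beta$ with $\Phi'(\nu)=y/h$ is a critical point of it. Indeed, $(\Lambda_y+i\Lambda_z)^2$ vanishes there to second order, and the remaining stationarity condition is $(\omega-\nu\sigma_x)\beta=-v$ with $\nu=2B(L-\langle\beta,\sigma_x\beta\rangle)$. Equation (10) then gives

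$$e(y,0)=h\,\mathcal E(y/h).\tag{14}$$

The last step is to control the remainder. For integer $j$, every order of $\mathcal H$ preserves $\mathcal F_j$, and so does the reduced resolvent of $H^{(0)}$. All Rayleigh–Schrödinger vectors therefore lie in $\mathcal F_j$. Truncating at order $\epsilon^n$ and applying $G^{-1}$ gives an approximate eigenvector of the self-adjoint $H_j$, with error $O(\epsilon^{n+1})$.

We must show that it belongs to the lowest level. After the displacement, $H_j+\varepsilon_0$ is $H_b+Q^\dagger Q$, where

$$Q=\Pi_++\epsilon Z,\qquad \Pi_+=\Pi_x+i\Pi_y,\qquad Z=\Lambda_+-F .$$

The operator $Z$ commutes with $N$ and is bounded by $C(N+1)$. The quadratic forms of $H_b+Q^\dagger Q$ and $H^{(0)}$ thus differ by

$$\epsilon\,\big|\langle Qf,Zg\rangle+\langle Zf,\Pi_+g\rangle\big|\le C\epsilon\,\big(\|Qf\|+\|(N+1)^{1/2}f\|\big)\,\|(N+1)g\|.$$

Take $f=(H_b+Q^\dagger Q+1)^{-1}f_0$ and $g=(H^{(0)}+1)^{-1}g_0$, with unit vectors $f_0,g_0\in\mathcal F_j$. The norms of $f$ above are bounded because $H_b\ge N$. The norm of $g$ is bounded because $N$ is quadratic in $a,a^\dagger$, with kernels of the type described before. The two resolvents therefore differ in norm by $O(\epsilon)$.

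It follows that $E_j+\varepsilon_0$ is the only spectral point below $e^{(0)}+\frac12$. The series $e/h$ is thus asymptotic to $E_j+\varepsilon_0+h/4$ to all orders. The constants involve only $j$, the order, $\kappa_0$, $\bar\lambda$ and $M$.

In particular, the coefficients of $e$ are real. Equation (12) gives $\mathcal H(y)^\dagger=e^{i\pi K}\mathcal H(-y)e^{-i\pi K}$, so $e$ is even in $y$. Since $y^2=h^2(x+\frac14)$, we obtain

$$E_j=\text{const}+\sum_{2i+i'\le2m}e_{ii'}\,h^{2i+i'-1}\big(x+\tfrac14\big)^i+O(h^{2m}),\qquad 0\le j\le m,$$

where $e_{ii'}$ is the coefficient of $y^{2i}h^{i'}$ in $e$. The $m$th divided difference retains only $e_{m0}h^{2m-1}$, which equals $c_m$ by Eq. (14). This proves Result I.

Let us now go beyond the lowest levels and remove all restrictions on $B$ and on the coupling.

**Result II.** *For all $B$, all couplings and all $j$, one has $E_j-E_0\ge\mathcal E(j)$. If $j+\frac12\le\Phi'((1-\delta)\nu_c)$ with $0<\delta<1$, then*

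$$0\le E_j-E_0-\mathcal E(j)\le C\,(\Delta+B)(1+\kappa)^{2/3},\tag{15}$$

*where $C$ depends only on $\delta,\bar\lambda,M$.*

The height of this band is of order $\Delta^2/B^*$. Relative to it, the error is of order $(B/\Delta)(1+B/\Delta)(1+\kappa)^{-1/3}$. This vanishes for heavy rotors uniformly in the coupling, and for any rotor at strong coupling.

The lower bound is related to the complex-rotation method of McBryan and Spencer [16]. We work in the laboratory frame and consider $H_\nu=H-\nu(J_z+\Lambda_z)$ with $0\le\nu<\nu_c$. Its rotor part is

$$B(-i\nabla-\mathbf a)^2-B|\mathbf a|^2,\qquad \mathbf a=\frac\nu{2B}\,\mathbf e_z\times\mathbf n,\qquad B|\mathbf a|^2\le\frac{\nu^2}{4B}.$$

Its boson frequencies $\omega-\nu\sigma_z$ are bounded away from zero.

Let $\Psi$ be a bounded function of $\mathbf n$ times a coherent state. We apply the Feynman–Kac–Itô formula and integrate out the bosons [17]. The vector potential contributes only a phase, and the coherent state contributes boundary terms bounded uniformly in time. Hence

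$$\langle\Psi,e^{-TH_\nu}\Psi\rangle\le C_\Psi\,e^{T\nu^2/4B}\,\mathbb E\,e^{\mathrm{Re}\,\mathcal S_\nu},\qquad \mathcal S_\nu=\int_0^T\!dt\int_0^t\!dt'\,\big\langle v_{\mathbf n_t},e^{-(t-t')(\omega-\nu\sigma_z)}v_{\mathbf n_{t'}}\big\rangle,$$

where $\mathbb E$ averages over stationary Brownian motion on the sphere with generator $-B\mathbf J^2$.

In real spherical harmonics, $v_{\mathbf n}$ is real and $\sigma_z$ is imaginary. The kernel of $\mathrm{Re}\,\mathcal S_\nu-\mathcal S_0$ at time separation $t$ is therefore the positive operator $e^{-t\omega}(\cosh t\nu\sigma_z-1)$. By the addition theorem, its expectation in $v_{\mathbf n}$ is

$$\sum_{k\lambda}V_\lambda^2e^{-t\omega}\big[P_\lambda\big(n_z^2+(1-n_z^2)\cosh t\nu\big)-1\big].$$

This is largest at $n_z=0$, because $P_\lambda$ increases on $[1,\infty)$. The Cauchy–Schwarz inequality and Eq. (3) now give $\mathrm{Re}\,\mathcal S_\nu\le\mathcal S_0+T[\Phi(\nu)-\nu^2/4B]$ for every path.

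Moreover, $\mathbb E\,e^{\mathcal S_0}\le e^{-TE_0}$, since it is the expectation of $e^{-TH}$ in a normalized state with $j=0$. The states $\Psi$ span a dense set, so letting $T\to\infty$ yields $H_\nu\ge E_0-\Phi(\nu)$. Restricting to states with angular momentum and projection both equal to $j$, and optimizing over $\nu$, proves the lower bound.

For the upper bound put $s=(1+\kappa)^{1/3}$ and $L=j+\frac12$. Testing Eq. (9) on states with $K=0$ gives $E_j-E_0\le Bj(j+1)$. This settles the case $L\le C_1s$. We may therefore assume $L>C_1s$, with $C_1$ large.

Choose $\nu\le(1-\delta)\nu_c$ with $\Phi'(\nu)=L$. Equation (6) gives $\nu\le2B^*L$. We also have $\omega-\nu\sigma_x\ge\delta$ and $\|v\|^2\le C/B^*$. Since $\sigma_zv=0$, the resolvent identity gives

$$\|\beta\|^2\le Cs^3/B,\qquad\|\sigma_z\beta\|^2\le C\nu^2/B^*\le CL .$$

Our trial state is a squeezed version of the coherent clouds of Ref. [6]. Let $\Xi$ be the vacuum squeezed in the two orthogonal modes $\sigma_x\beta$ and $\sigma_y\beta$, so that the variances of $\phi(\sigma_{x,y}\beta)$ are reduced by the factor $s$. Then $\|(N+1)^n\Xi\|\le C_ns^n$. Let $\psi$ be $\Xi$ displaced by $\beta$.

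The displacement sends $\Lambda_a$ to $\langle\beta,\sigma_a\beta\rangle+\phi(\sigma_a\beta)+\Lambda_a$. With $D=\Lambda_+-L+\nu/2B$, it follows that

$$|\langle D\rangle_\psi|\le Cs,\qquad B\|D\psi\|^2\le C(1+B)s^2,\qquad\|K^2\psi\|\le C(sL+s^2)\le CsL .$$

Since $0\le L-F\le(K-\frac12)^2/L$, we also have $\|(L-F)\psi\|\le Cs$. Writing $\Lambda_+-F=-\nu/2B+D+(L-F)$ gives

$$B\|(\Lambda_+-F)\psi\|^2\le\nu^2/4B+C(1+B)s^2 .$$

Squeezing adds at most $Cs$ to the bath energy. By Eq. (10), the expectation of the expression (9) in $\psi$, plus $\varepsilon_0$, is at most $\mathcal E(L)+C(1+B)s^2$.

It remains to project $\psi$ onto $\mathcal F_j$. This cannot raise either of the two nonnegative contributions to the energy. The operator $H_b+\phi(v)+\varepsilon_0$ commutes with the projection, and

$$(\Lambda_+-F)\,1_{|K|\le j}\,\psi=1_{-j<K\le j+1}\,(\Lambda_+-F)\psi .$$

The lost weight is at most $\|K^2\psi\|/L^2\le Cs/L$, which is below $\frac12$ for large $C_1$. As $\mathcal E(L)\le\nu L$, normalizing the state changes the bound by at most $C(1+B)s^2$. Finally, $E_0\ge-\varepsilon_0$ and $\mathcal E(L)\le\mathcal E(j)+\nu_c/2$. This proves Result II.

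We can now return to the quantum group. For small $\theta$, Eq. (1) has the shape $\sin^2(\theta j)$. Its relation to cranking expansions is known in nuclear physics [18]. What has to be decided is whether a bath can supply the required coefficients.

The Legendre transform of $\sin^2L$ on $[0,\pi/4]$ is

$$\tfrac12\big[\nu\arcsin\nu+\sqrt{1-\nu^2}-1\big]=\frac{\nu^2}4\sum_{m\ge0}a_m\nu^{2m},\qquad a_m=\frac{\binom{2m}m}{4^m(2m+1)(m+1)}.\tag{16}$$

The number $a_m$ is the $2m$th moment of $r=t|\cos\varphi|$, where $\varphi$ is uniform and $t$ is independent with density $2(1-t)$ on $[0,1]$. Equation (16) therefore has exactly the form (6), with

$$\rho_\star(dr)=\frac4\pi\Big[\operatorname{arcosh}\frac1r-\sqrt{1-r^2}\Big]dr,\qquad0<r<1.\tag{17}$$

Because its support is compact, $\rho_\star$ is the only distribution on $r\ge0$ with these even moments.

Consider a sequence of models with $B/\Delta\to0$, fixed $\bar\lambda$ and $M$, and $\kappa$ in a compact subset of $(0,\infty)$. We call it a *$q$-rotor to order $n$* if $A$ and $\theta$ can be chosen along the sequence so that the ratios of $Y_1,\dots,Y_n$ to the corresponding constants of Eq. (1) tend to one.

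**Result III.**

*(a) For $n\ge2$, the sequence is a $q$-rotor to order $n$ if and only if $\langle r^{2m}\rangle\to a_m$ for all $m<n$. This always holds for $n=2$. It forces $\limsup B^*/B\le13/18$ for $n=3$, and $\limsup B^*/B\le C(\ln n)/n$ in general, with an absolute constant $C$.*

*(b) For every $n$, every $A>0$ and every sufficiently small $\theta>0$, there are a rotor and a bath with $n$ frequencies in the channel $\lambda=1$ such that Eq. (1) holds exactly for $j=0,\dots,n$.*

*(c) Fix $B$ and $\Delta$, and take the $\lambda=1$ bath with spectral density*

$$\sum_kV_1(k)^2\delta(\omega-\omega(k))=\frac1{\pi\theta}\Big[\omega\operatorname{arcosh}\frac\omega\Delta-\sqrt{\omega^2-\Delta^2}\Big],\qquad\Delta\le\omega\le M\Delta.\tag{18}$$

*Then, for every $y_0<\pi/4$,*

$$\lim_{M\to\infty}\limsup_{\theta\to0}\ \max_{j\le y_0/\theta}\ \frac\theta\Delta\,\Big|E_j-E_0-\theta\Delta\,[j]_q[j+1]_q\Big|=0 .$$

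To prove (a), write

$$[j]_q[j+1]_q=\frac{\cos\theta-\cos\big(2\theta\sqrt{x+1/4}\big)}{2\sin^2\theta}.$$

Its $m$th divided difference is $\theta^{2m-2}[c_m^\star+O(\theta^2)]$, where $\sin^2L=\sum_mc_m^\star L^{2m}$. Along the sequence, $\tau$ is comparable to $B/\Delta$.

By Result I, matching $Y_1$ and $Y_2$ forces $A/B^*\to1$ and $\theta/\tau\to1$, up to the symmetries $\theta\to-\theta$ and $(A,\theta)\to(-A,\theta+\pi)$. The remaining conditions become $c_m/B^*\tau^{2m-2}\to c_m^\star$. The relation between the $c_m$ and the moments is triangular, and $\rho_\star$ gives $c_m^\star$. These conditions are therefore equivalent to the stated ones. For $n=2$ they hold because $a_1=1/12$.

The distribution $\rho$ has the atom $B^*/B$ at zero. The Cauchy–Schwarz inequality thus gives $\langle r^2\rangle^2\le(1-B^*/B)\langle r^4\rangle$. With $a_2=1/40$, this yields the bound $13/18$.

For general $n$, take the largest odd $m\le n$ and the Chebyshev polynomial $T_m$. The even polynomial $[T_m(r)/mr]^2$ is nonnegative, has degree $2m-2$, and equals one at $r=0$. Its average therefore bounds $B^*/B$ and converges to its average in $\rho_\star$. On $[0,1]$ the polynomial is at most $\min(1,(mr)^{-2})$, while the density (17) is at most $(4/\pi)\ln(2/r)$. The limiting average is at most $4(1+2\ln2m)/\pi m$, which proves (a).

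For (b), let $r_i^2\in(0,1)$ be the $n$ nodes of Gaussian quadrature for the variable $r^2$ under $\rho_\star$. The quadrature weights are positive. Hence, for a small fixed $\eta>0$, the Vandermonde system

$$\eta\,\delta_{m0}+\sum_{i=1}^ng_ir_i^{2m}=a_m,\qquad0\le m<n,$$

has a positive solution $\bar g$. For $g$ near $\bar g$, take $B=\theta/\eta$, $\omega_i=1/r_i$ and $V_{1,i}^2=g_i\omega_i^3/4\theta$. Then $\kappa=\sum_ig_i/\eta$ is bounded, and

$$\theta\,\Phi(\nu)=\frac{\nu^2}4\Big[\eta+\sum_i\frac{g_i}{1-r_i^2\nu^2}\Big].$$

It follows that $c_m=\theta^{2m-1}\hat c_m(g)$, with $\hat c_m$ independent of $\theta$. The map $g\mapsto(\hat c_1,\dots,\hat c_n)$ is a Vandermonde map followed by an invertible triangular map. It is therefore a local diffeomorphism, and it sends $\bar g$ to $(c_1^\star,\dots,c_n^\star)$.

Let $Y_m^q$ be the divided differences of $\theta[j]_q[j+1]_q$. The map $g\mapsto\big(\theta^{1-2m}(Y_m-Y_m^q)\big)_{m\le n}$ is continuous, since the levels depend continuously on the couplings. By Result I it converges to $\hat c(g)-c^\star$ as $\theta\to0$, uniformly on a small ball around $\bar g$. By invariance of the Brouwer degree, it has a zero for every small $\theta$. At that zero all $n$ levels agree exactly with Eq. (1) for $A=\theta$. Rescaling the Hamiltonian gives any $A>0$.

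For (c), set $\Delta=1$ and substitute $r=1/\omega$ in Eq. (3):

$$\theta\,\Phi(\nu)=\frac{\theta\nu^2}{4B}+\frac{\nu^2}4\int_{1/M}^1\frac{\rho_\star(dr)}{1-r^2\nu^2}.$$

In the stated double limit, this function and its derivative converge uniformly on $[0,1)$ to Eq. (16) and its derivative. Hence $\theta\mathcal E(j)-\sin^2(\theta j)\to0$ uniformly for $\theta j\le y_0$. Choosing $\delta$ with $\arcsin(1-\delta)>2y_0$ makes Result II applicable throughout this range. Since $\kappa\le B/\theta$, the error in Eq. (15), multiplied by $\theta$, is $O(\theta^{1/3})$ at fixed $M$. Together with $\theta^2[j]_q[j+1]_q-\sin^2(\theta j)\to0$, this completes the proof of Result III.

The endpoint $\theta j=\pi/4$ has a simple meaning. There the angular velocity reaches the threshold $\nu_c$ for emitting bosons. It is also the inflection point of $\sin^2$, beyond which no convex band $\mathcal E$ can follow the $q$-Casimir.

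As an example, consider a single frequency $\omega$ in the channel $\lambda=1$ or $\lambda=2$, the latter being the model used for helium in Ref. [7]. Then $\rho$ has just two atoms. In the limit $B/\omega\to0$ at fixed $\kappa$, Result I gives

$$-Y_2\simeq\frac{4\lambda^2B^{*3}}{\omega^2}\Big(1-\frac{B^*}B\Big),\qquad\frac{Y_1Y_3}{Y_2^2}\to3-\frac1\kappa .$$

Any spectrum of the form (1) with $\theta\to0$ has $Y_1Y_3/Y_2^2\to2/5$. This bath therefore passes the sextic test at the single coupling $\kappa=5/13$.

Finally, we state the limits of these results. They assume a gapped bath of finite bandwidth with finitely many channels. They do not cover the gapless Bogoliubov bath used for the numerical comparisons in Ref. [2], and they do not contradict those comparisons. Result I is not claimed uniformly as $\kappa\to\infty$. Result II does cover that limit, but its additive error does not resolve the lowest levels. All our statements concern spectra, and we make no claim about a coproduct for several impurities.

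In summary, a heavy rotor in a gapped bath has a well-defined deformation parameter, given by Eq. (5), and SO$_q$(3) describes its levels through the centrifugal term. Each further order of agreement imposes one more moment condition on the bath. Any finite number of these conditions can be met, even with exact equality of the levels. Together they select the single distribution (17), in which the bath carries all of the inertia.
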